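\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb,bbm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\def\RR{\mathbb{R}}
\def\FF{\mathbb{F}}
\def\EE{\mathbb{E}}
\def\Id{\mathbbm{1}}
\def\cR{\mathcal{R}}
\def\cP{\mathcal{P}}
\def\cL{\mathcal{L}}
\def\cF{\mathcal{F}}
\def\cB{\mathcal{B}}
\def\cK{\mathcal{K}}
\def\cE{\mathcal{E}}
\def\tO{\tilde O}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\range}{range}
\DeclareMathOperator{\sign}{sgn}

\begin{document}

\title{Recovering Typical Low-Rank Matrices From Any Set of Pauli Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The standard guarantees for recovering a low-rank matrix from its Pauli coefficients require the observed coefficients to be drawn at random. We treat arbitrary sets of coefficients. To each set $\Omega$ of $n\times n$ Pauli matrices we attach a number $R(\Omega)$, obtained by counting the elements of $\Omega$ that break a given group of symmetries. A random density matrix of rank at most $R(\Omega)/\operatorname{polylog}n$ is reconstructed exactly, with high probability, by $O(\log n)$ trace-norm minimizations. At ranks between $4R(\Omega)+3$ and $n/2$, almost no density matrix is determined by the data. Thus, for every set of Pauli coefficients, identifiability implies efficient recovery, up to a polylogarithmic factor in the rank. No randomness or expansion is asked of $\Omega$. As a special case, we describe the families of marginals from which a typical quantum state can be reconstructed. The proof runs the golfing scheme on one fixed batch of coefficients and replaces independence by Lipschitz continuity.
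\end{abstract}

\section{Introduction}

We ask which sets of Pauli coefficients allow one to reconstruct a low-rank matrix, and whether the reconstruction can be done efficiently whenever it can be done at all.

For randomly chosen coefficients the answer is known. Extending the work of Cand\`es and Recht \cite{CR}, Gross \cite{Gross} showed that $O(nr\log n)$ random Pauli coefficients determine an $n\times n$ matrix of rank $r$ through trace-norm minimization. This result underlies compressed-sensing quantum tomography \cite{GLFBE}.

In an experiment, however, the available coefficients are rarely a uniform sample. They may be those supported on certain groups of qubits, or those accessible from a given list of measurement settings. Such sets can be very lopsided: some degrees of freedom of the state may be seen by only an exponentially small fraction of the observables. Counting parameters then no longer tells us whether the state is determined. Even when it is, finding it means solving a large system of quadratic equations.

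For typical matrices, this paper answers both questions for every set of Pauli coefficients, up to a polylogarithmic factor in the rank. The only obstruction to recovery is that too few of the observables break some symmetry. When this obstruction is absent, convex optimization succeeds.

\subsection{Setting and main results}

Let $n=2^k$, and let $P_a$, $a\in\FF_2^{2k}$, be the $k$-fold tensor products of the Pauli matrices $\Id,\sigma_1,\sigma_2,\sigma_3$. We are given a set $\Omega$ of labels and the numbers $\tr(P_a\rho)$ for $a\in\Omega$. By a \emph{random state of rank $r$} we mean
\[
\rho=\Psi\Psi^\dagger/\tr(\Psi\Psi^\dagger),
\]
where $\Psi$ is an $n\times r$ matrix of independent standard complex Gaussians. This is the usual induced measure \cite{ZS}. For $r=1$ it gives a Haar-random pure state.

Let $\mathsf G$ be the group formed by the $2n^2$ maps
\[
X\mapsto P_bXP_b,\qquad X\mapsto P_bX^\top P_b .
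\]
These are commuting involutions, and each sends $P_a$ to $\pm P_a$. A subgroup $K\subset\mathsf G$ therefore partitions the labels into \emph{sectors}
\[
\{a \mid g(P_a)=\theta(g)P_a\text{ for all }g\in K\},
\]
one for each character $\theta$ of $K$.

\begin{definition}[Rank capacity]\label{def:R}
The \emph{rank capacity} $R(\Omega)$ is the largest real $R\ge0$ such that
\begin{equation}\label{eq:R}
|\Omega\setminus A|\ \ge\ R\,\min\{R|K|,\,n\}
\end{equation}
for every non-trivial subgroup $K\subset\mathsf G$ and every sector $A$ of $K$.
\end{definition}

\begin{theorem}[Main result]\label{thm:main}
There are an absolute constant $C$ and a deterministic algorithm with the following property. Let $\Omega$ be any set of labels, and let $\rho$ be a random state of rank
\[
r\le R(\Omega)/\log_2^C(2n).
\]
Given $\Omega$ and the coefficients $\tr(P_a\rho)$, $a\in\Omega$, the algorithm returns $\rho$ with probability at least $1-n^{-3}$. It solves at most $2k+2$ trace-norm minimizations over $2n\times2n$ matrices, and performs $\operatorname{poly}(n)$ further operations.
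\end{theorem}

The algorithm needs to know neither $r$ nor $R(\Omega)$. As in \cite{CR,Gross}, the data and the solutions of the convex programs are taken to be exact. No method can do much better:

\begin{theorem}[Converse]\label{thm:converse}
Suppose that $4R(\Omega)+3\le r\le n/2$. Then almost every state of rank $r$ shares its coefficients in $\Omega$ with a continuum of other states of rank $r$.
\end{theorem}

Together, the two theorems give a statement that does not mention $R(\Omega)$.

\begin{corollary}[Identifiability implies efficient recovery]\label{cor:gap}
Let $r'\le n/2$. Suppose that, with positive probability, the coefficients in $\Omega$ determine a random state of rank $r'$ among the states of that rank. Then the algorithm recovers a random state of any rank $r\le r'/\log_2^{C+3}(2n)$ with probability at least $1-n^{-3}$.
\end{corollary}

Indeed, we may assume $r'\ge8$, and then Theorem~\ref{thm:converse} gives $R(\Omega)>(r'-3)/4\ge r'/8$.

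Theorem~\ref{thm:main} cannot hold for all states. The Pauli matrices acting on fewer than $k$ qubits have capacity of order $n$, yet they do not distinguish the states $|0\cdots0\rangle\pm|1\cdots1\rangle$.

\subsection{Examples}

\subsubsection{Arbitrary families of marginals}

Suppose we know the reduced density matrices of $\rho$ on some family of subsets of the qubits. Then $\Omega$ consists of the Pauli matrices whose support lies in a member of the family. For a set $B$ of qubits, let $m(B)$ be the number of elements of $\Omega$ that act non-trivially on at least one qubit of $B$.

\begin{proposition}\label{prop:marginals}
Let $R_0$ be the largest number such that $m(B)\ge R_0\min\{R_04^{|B|},n\}$ for all non-empty $B$. Then $R_0/3\le R(\Omega)\le R_0$.
\end{proposition}

So a typical pure state is recovered as soon as every $B$ is touched by $\operatorname{poly}(k)\min\{4^{|B|},2^k\}$ observables. For the family of all $s$-element subsets, this happens at $s\approx0.189k$, the parameter-counting bound of \cite{LW}.

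\subsubsection{A lopsided set}

Observe the marginal of the first $3k/4$ qubits. In addition, observe all $s$-body marginals, with $s$ just large enough for them to contain $\sqrt n\,\operatorname{poly}(k)$ Pauli matrices. Of the roughly $n^{3/2}$ observed coefficients, only $n^{1/2+o(1)}$ involve the last $k/4$ qubits. A unitary acting on those qubits leaves all other coefficients unchanged, so the measurement is far from a restricted isometry. By Proposition~\ref{prop:marginals}, typical pure states are nevertheless recovered.

\subsection{Intuition}

The coefficients in one sector see $\rho$ only through the average $|K|^{-1}\sum_{g\in K}\theta(g)g(\rho)$. If $|K|r\ll n$, this matrix has rank $|K|r$, and its range contains that of $\rho$. The average is unchanged along about $|K|r^2$ directions, which mix the $|K|$ copies of $\rho$ with each other. Only coefficients outside the sector can detect these directions. This explains (\ref{eq:R}) and leads to Theorem~\ref{thm:converse}.

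The same picture suggests the algorithm. We find a sector that contains half of $\Omega$ and in which $\Omega$ has no further approximate symmetry. Trace-norm minimization recovers the corresponding average, which confines $\rho$ to a known subspace of dimension $|K|r$. There are then only about $|K|r^2$ unknowns left. The coefficients outside the sector were negligible at first, but now they outnumber the unknowns. We use them to recover the average over a smaller group, and continue until the group is trivial.

\subsection{Novel approaches}

\begin{enumerate}
\item The algorithm follows a chain of sectors computed from $\Omega$. Each program is restricted to the range of the previous solution. The chain is found by a Fourier density increment, as in \cite{Meshulam}.

\item The golfing scheme \cite{GLFBE,Gross} builds a dual certificate from fresh random batches of coefficients. It is pointed out in \cite{Gross} that a single batch would suffice for convergence, but that the operator norm of the iterates is then hard to control. We have only one batch, and it is deterministic. We control the iterates by showing inductively that they are Lipschitz functions of the Gaussian factor of $\rho$.

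\item Multilinear expressions in Lipschitz functions are bounded by expressions in independent Gaussians, and their means are fixed by symmetry. This gives the sharp norm bounds that a certificate requires.
\end{enumerate}

\subsection{Related work}

Liu \cite{Liu} proved that a random set of $nr\operatorname{polylog}n$ Pauli coefficients works for all matrices of rank $r$ at once. Specially designed measurements for generic low-rank states are studied in \cite{BDK,SVD}. Linden and Wootters \cite{LW} and Jones and Linden \cite{JL} showed that marginals on about two thirds, respectively one half, of the parties determine a generic pure state.

For matrix entries, generic identifiability from a fixed pattern is studied in \cite{SC,KTT}, by an analogy with rigidity theory that also informs our converse. Bhojanapalli and Jain \cite{BJ} analyze trace-norm minimization on deterministic patterns with a large spectral gap. When both the pattern and the matrix are adversarial, completion is hard under a standard conjecture, even for incoherent matrices \cite{HMRW}. We are not aware of an earlier criterion, efficient or otherwise, that covers all sets of Pauli coefficients.

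Our probabilistic tools are known. They are the iterated non-commutative Khintchine inequality \cite{HP,BLNH} and the Maurey--Pisier inequality \cite{Pisier}. The idea of iterating the latter appears in \cite{AW}.

\section{Main proof}

\subsection{The ensemble}\label{sec:ensemble}

We first pass to real matrices, where transposition becomes a Pauli symmetry like the others. Let $N=2^\ell$ with $\ell\ge2$. For $a=(p,q)\in V=\FF_2^{2\ell}$, set $w_a=\bigotimes_i\sigma_1^{p_i}\sigma_3^{q_i}$. These real matrices satisfy
\[
w_aw_b=\pm w_{a+b},\qquad w_a^\top=w_a^{-1}=\epsilon(a)w_a,\qquad
w_bw_aw_b^\top=\chi(a,b)w_a,\qquad \tr w_a^\top w_b=N\delta_{ab}.
\]
Here $\epsilon(a)=\pm1$, and $\chi$ is a non-degenerate symmetric bicharacter. Let $S=\{a\mid\epsilon(a)=1\}$ be the labels of the symmetric $w_a$.

A \emph{flat} is a non-empty affine subspace $A\subset V$. Let $H=H(A)$ be the group of all $b$ for which $\chi(\cdot,b)$ is constant on $A$. Call this constant $\theta(b)$, and put $h=|H|=N^2/|A|$. The map
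\[
\cP_A(X)=\frac1h\sum_{b\in H}\theta(b)\,w_bXw_b^\top
\]
is the orthogonal projection onto the span of $\{w_a\}_{a\in A}$. Let $W_A$ be the space of symmetric matrices in this span. Equivalently, $W_A$ consists of the symmetric $X$ with $Xw_b=\theta(b)w_bX$ for all $b\in H$.

An array is called \emph{normal} if its entries are independent centered real Gaussians of variance $1/N$. Throughout, $Z$ is a normal $N\times r$ matrix. For an $N\times r$ matrix $X$ and a set $T\subset V$, write $X_T=[w_bX]_{b\in T}$, a matrix of size $N\times|T|r$. Functions on $T$ are identified with diagonal matrices. Set
\[
M_A=\cP_A(ZZ^\top)=\frac1h\,Z_H(\theta\otimes\Id)Z_H^\top .
\]

\begin{theorem}[Real form]\label{thm:real}
Let $A_*$ be a flat and let $\Omega\subset A_*\cap S$. Suppose that $|\Omega|\ge RN/2$ and that
\begin{equation}\label{eq:Rreal}
|\Omega\setminus A|\ge\tfrac12R\min\{R|H(A)|,N\}\qquad\text{for every flat }A\subsetneq A_* .
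\end{equation}
If $r\le R/\ell^C$, then with probability at least $1-N^{-3}$ the algorithm of Section~\ref{sec:algorithm} computes $M_{A_*}$ from the numbers $\tr(w_aZZ^\top)$, $a\in\Omega$.
\end{theorem}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:real}]
Let $N=2n$ and $\omega=\sigma_1\sigma_3$. Represent a complex matrix $X$ by $\Id\otimes\operatorname{Re}X+\omega\otimes\operatorname{Im}X$. Let $\iota$ be the label of $\omega\otimes\Id$, and put $A_*=\{a\mid\chi(a,\iota)=1\}$. Up to sign, the $P_a$ are represented by the $w_a$ with $a\in A_*\cap S$. If $Z$ is obtained by stacking $\operatorname{Re}\Psi$ on $\operatorname{Im}\Psi$ and rescaling, the coefficients of $\rho$ become a common positive multiple of those of $ZZ^\top$. The algorithm is homogeneous in the data, so it returns all coefficients of $\rho$.

Conjugation by $w_b$ induces an element of $\mathsf G$, which involves a transposition exactly if $\chi(b,\iota)=-1$. This identifies $\mathsf G$ with $V/\{0,\iota\}$. Sectors of $K$ correspond to flats $A\subset A_*$ with $|H(A)|=2|K|$, and (\ref{eq:R}) becomes (\ref{eq:Rreal}). Taking $K=\mathsf G$ in (\ref{eq:R}) gives $|\Omega|\ge Rn$.
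\end{IEEEproof}

\subsection{The algorithm}\label{sec:algorithm}

Put $\gamma=1/(16\ell)$ and $A_0=\emptyset$. As long as $A_{s-1}\ne A_*$, define $A_s$ as follows. Start from $A=A_*$. If some affine hyperplane of $A$ contains $A_{s-1}$ and more than a fraction $1-4\gamma$ of $(\Omega\cap A)\setminus A_{s-1}$, replace $A$ by this hyperplane and repeat. When there is no such hyperplane, set $A_s=A$. There are only $O(N^2)$ hyperplanes to test at each step.

At most $2\ell$ replacements occur. Hence $B_s=(\Omega\cap A_s)\setminus A_{s-1}$ satisfies
\begin{equation}\label{eq:half}
|B_s|\ge\tfrac12|\Omega\setminus A_{s-1}|>0 .
\end{equation}
The flats therefore increase strictly, and reach $A_*$ after at most $1+\dim A_*$ stages.

Set $X_0=\Id$. In stage $s$, let $X_s$ be a solution of
\begin{equation}\label{eq:program}
\begin{aligned}
\min\quad&\|X\|_1\\
\text{subject to}\quad&X\in W_{A_s},\qquad \range X\subset\range X_{s-1},\\
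&\tr(w_aX)=\tr(w_aZZ^\top)\quad\text{for all }a\in\Omega\cap A_s .
\end{aligned}
\end{equation}
We will show that $X_s=M_{A_s}$ in every stage. The next lemma records all that is needed about $\Omega$. For a function $\mu$ on $V$, write $\hat\mu(b)=\sum_a\mu(a)\chi(a,b)$.

\begin{lemma}\label{lem:measure}
In each stage there is a probability measure $\mu$ on $\Omega\cap A_s$ with the following properties.
\begin{enumerate}
\item If $s=1$, then $\max\mu\le4/(RN)$, and $|\hat\mu(b)|\le1-\gamma$ for $b\notin H(A_1)$.
\item If $s>1$, put $T=H(A_{s-1})$. Then $|T|\le4N/R$, $\mu(T)=0$ and $\max\mu\le16/(R^2|T|)$. Moreover, $|\hat\mu(b)|\le1-\gamma$ for $b\in T\setminus H(A_s)$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
For $s=1$, take $\mu$ uniform on $B_1$, which has at least $RN/4$ elements. If $b\notin H(A_1)$, the two level sets of $\chi(\cdot,b)$ in $A_1$ are hyperplanes. By the stopping rule, each has measure at least $4\gamma$.

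Let $s>1$. Since $B_1\subset A_{s-1}$, we have $|T|\le N^2/|B_1|\le4N/R$. Together with (\ref{eq:Rreal}) and (\ref{eq:half}), this shows that $B_1$ and $B_s$ both have at least $R^2|T|/16$ elements. That number exceeds $|T|/\gamma$, because $R\ge\ell^C$. Let $\mu$ be the average of the uniform measures on the disjoint sets $B_1\setminus T$ and $B_s\setminus T$. The bound on $\max\mu$ follows.

For $b\in T\setminus H(A_s)$, the function $\chi(\cdot,b)$ is constant on $A_{s-1}\supset B_1$. By the stopping rule, it takes the opposite value on at least $4\gamma|B_s|$ elements of $B_s$. The opposite value thus has measure between $3\gamma/2$ and $1/2$.
\end{IEEEproof}

The proof uses (\ref{eq:Rreal}) only for the flats $A_s$. The hypothesis that is actually needed can therefore be checked in polynomial time.

\subsection{Further layout of proof and notation}

Section~\ref{sec:certificate} reduces the success of a stage to the existence of a certificate. Section~\ref{sec:deviation} provides the deviation bounds, and Section~\ref{sec:golf} sets up the iteration that produces the certificate. The iteration is analyzed for the first stage in Section~\ref{sec:first}, and for the later stages in Section~\ref{sec:later}.

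We write $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$ for the operator, Frobenius and trace norms. Lipschitz constants refer to $\|\cdot\|_2$.

A small parameter $\eta$, a fixed negative power of $\ell$, is chosen last. The constant in Theorem~\ref{thm:real} is then taken so that $4r/R\le\eta^4$. The symbol $\tO(y)$ stands for a quantity of norm at most $\ell^cy$. Here $c$ is an absolute constant that does not depend on the choice of $\eta$. For a random variable $X\ge0$, we write
\[
X\prec y\qquad\text{if}\qquad(\EE X^p)^{1/p}=\tO(y),\quad p=10\ell .
\]
By Markov's inequality, $X=\tO(y)$ then holds outside an event of probability $N^{-10}$.

From now on we fix a stage. Write $A=A_s$, let $H,\theta,h$ belong to $A$, and take $\mu$ from Lemma~\ref{lem:measure}. Put $m=1/\max\mu$.
\begin{itemize}
\item In the \emph{first stage}, let $T=\{b\mid|\hat\mu(b)|\ge\eta\}$ and $\Pi=\Id$. Here $Nr/m\le\eta^4$.
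\item In a \emph{later stage}, let $T=H(A_{s-1})$, and let $\Pi$ be the orthogonal projection onto $\range Z_T$. Here $|T|r^2/m\le\eta^2$.
\end{itemize}
Put $\tau=|T|$. In both cases
\begin{equation}\label{eq:T}
H\subset T,\qquad \tau r\le\eta^2N,\qquad |\hat\mu|\le1-\gamma\text{ on }T\setminus H,\qquad \hat\mu=\theta\text{ on }H .
\end{equation}
For the first stage, the bound on $\tau$ follows from Parseval's identity, which gives $\sum_b\hat\mu(b)^2\le N^2/m$.

The \emph{sampling operator} is
\begin{equation}\label{eq:sampling}
\cR(X)=N\sum_a\mu(a)\tr(w_aX)\,w_a=\sum_{b\in V}\hat\mu(b)\,w_bXw_b^\top .
\end{equation}
The two expressions agree on each $w_c$. Note that $\cR(X)=\cR(X^\top)$. Let $\cR_T$ be the second sum restricted to $b\in T$. For $N\times r$ matrices define
\[
J_XX'=\big(\sqrt{N\mu(a)}\,\tr(X^\top w_aX')\big)_{a\in\operatorname{supp}\mu} .
\]
Then $J_XX'=J_{X'}X$ and $J_{X''}^\top J_XX'=\cR(X'X^\top)X''$.

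Arrays $\xi=(\xi_b)_{b\in T}$ of $r\times r$ blocks are regarded as $\tau r\times r$ matrices. Define
\[
\Gamma_X\xi=X_T\xi=\sum_{b\in T}w_bX\xi_b,\qquad (\cF\xi)_b=\epsilon(b)\hat\mu(b)\,\xi_b^\top .
\]
By (\ref{eq:T}), the non-zero eigenvalues of $\Id+\cF$ lie in $[\gamma,2]$. Its kernel is
\[
\mathfrak g=\{\xi\mid \xi_b=0\text{ for }b\notin H,\quad \xi_b^\top=-\epsilon(b)\theta(b)\xi_b\text{ for }b\in H\}.
\]
For $a\in A\cap S$ and $b\in H$ we have $(w_aw_b)^\top=\epsilon(b)\theta(b)w_aw_b$. Since symmetric and antisymmetric matrices are orthogonal,
\begin{equation}\label{eq:gauge}
\tr(Z^\top w_aZ_T\xi)=0\qquad\text{for }\xi\in\mathfrak g,\ a\in A\cap S .
\end{equation}
These are the directions that the sector cannot see.

\subsection{Reduction to a certificate}\label{sec:certificate}

Put $E=\sign(M_A)Z$. Because the sign function is odd, $\sign M_A\in W_A$. By (\ref{eq:gauge}), $E$ is therefore orthogonal to $Z_T\mathfrak g$.

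\begin{lemma}\label{lem:certificate}
Suppose that the previous stage, if there is one, returned $M_{A_{s-1}}$. Suppose also that $Z_T$ has full column rank, and that:
\begin{enumerate}
\item $J_ZZ_T\xi=0$ only if $\xi\in\mathfrak g$;
\item there is a $Y\in\range\cR$ such that $\Pi YZ=E$, and $\Pi Y\Pi$ has at most $hr$ singular values greater than or equal to $1$.
\end{enumerate}
Then $M_A$ is the unique solution of (\ref{eq:program}).
\end{lemma}

\begin{IEEEproof}
The range constraint reads $X=\Pi X\Pi$, and $M_A$ is feasible. The projection $\Pi$ commutes with $w_b$ for $b\in H$, so $\bar Y=\Pi Y\Pi$ lies in $W_A$. Hence $\bar YZ=E$ implies $\bar YZ_H=\sign(M_A)Z_H$. This accounts for $hr$ eigenvalues $\pm1$ of $\bar Y$, and all others have modulus less than $1$.

Any minimizer $X$ satisfies
\[
\|X\|_1\le\|M_A\|_1=\tr(YM_A)=\tr(YX)=\tr(\bar YX).
\]
This forces $\range X\subset\range Z_H$. So $\Delta=X-M_A$ can be written as $\sum_{b\in H}D_b(w_bZ)^\top$, with the columns of each $D_b$ in $\range Z_H$. Applying $\cP_A$ gives $\Delta=\cP_A(DZ^\top)$, where $D=\sum_b\theta(b)w_b^\top D_b$ has the form $Z_T\xi$. Thus
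\[
\tr(w_a\Delta)=\tr(Z^\top w_aZ_T\xi)\qquad\text{for }a\in A\cap S .
\]
These numbers vanish on the support of $\mu$, so $\xi\in\mathfrak g$. By (\ref{eq:gauge}) they vanish on all of $A\cap S$, and $\Delta=0$.
\end{IEEEproof}

\subsection{Operator large deviation bounds}\label{sec:deviation}

Consider a matrix $\cB(g_1,\dots,g_q)$ that depends linearly on each of $q\le4$ vectors. Its coefficients form a tensor with one row index, one column index and $q$ further indices. A \emph{flattening} is a matrix obtained by attaching each further index either to the rows or to the columns.

\begin{lemma}[Iterated Khintchine inequality \cite{HP,BLNH}]\label{lem:nck}
Let the $g_i$ be independent standard Gaussian vectors, and let all dimensions be at most $N^{O(1)}$. Then $\|\cB(g_1,\dots,g_q)\|\prec\sigma$, where $\sigma$ is the largest operator norm of a flattening.
\end{lemma}

Reference \cite{BLNH} bounds the expectation by $O(\ell^{q/2}\sigma)$. Passing to the $p$th moment costs a factor $O(p^{q/2})$, by Gaussian hypercontractivity \cite{dlPG}.

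We will often use \emph{Gaussian comparison}. If a centered Gaussian vector has covariance at most $(c^2/N)\Id$, then replacing it by $c$ times a normal vector does not decrease the expectation of any convex function. This follows from Jensen's inequality.

\begin{lemma}[Lipschitz decoupling]\label{lem:decouple}
Let $\cB$ be $q$-linear, $q\le4$, and let $f_i$ be an $L_i$-Lipschitz function of $Z$. For $I\subset\{1,\dots,q\}$, define $\cB_I$ as follows. Insert $L_iG_i$ into the slots $i\in I$, where the $G_i$ are normal and independent. Insert $f_i(Z)$ into the other slots, and average over $Z$. Then
\[
\big\|\cB(f_1(Z),\dots,f_q(Z))-\cB_\emptyset\big\|_{L^p}\le O(1)\sum_{I\ne\emptyset}\|\cB_I\|_{L^p},
\]
where $\|X\|_{L^p}=(\EE\|X\|^p)^{1/p}$.
\end{lemma}

\begin{IEEEproof}
The Maurey--Pisier inequality \cite[Thm.~2.2]{Pisier} states that
\[
\|F(Z)-\EE F(Z)\|_{L^p}\le\frac\pi2\|DF(Z)[Z']\|_{L^p}
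\]
for locally Lipschitz $F$, with $Z'$ an independent copy of $Z$. In our case the derivative is a sum of $q$ terms, and the $i$th has $Df_i(Z)[Z']$ in slot $i$. Given $Z$, this is a Gaussian vector with covariance at most $(L_i^2/N)\Id$, so it may be replaced by $L_iG_i$. Now condition on $G_i$. What remains is a $(q-1)$-linear expression with mean $\cB_{\{i\}}$, and the claim follows by induction on $q$.
\end{IEEEproof}

The means are found by symmetry. For $c\in V$ and $O\in O(r)$, the map $Z\mapsto w_cZO$ preserves the law of $Z$. We let it act on the three kinds of objects that occur below by
\[
X\mapsto w_cXO,\qquad \xi_b\mapsto\chi(b,c)\,O^\top\xi_bO,\qquad y_a\mapsto\chi(a,c)\,y_a .
\]
An equivariant Lipschitz function on an invariant set has an equivariant extension to all $Z$ with the same Lipschitz constant. To obtain it, apply Kirszbraun's theorem \cite{Kirszbraun} and average over the group. All events below are defined by norms of equivariant quantities, and so are invariant.

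Let $f$ be an equivariant $L$-Lipschitz function with values in $\RR^{N\times r}$. Only scalars commute with all $w_c$, and the same holds for $O(r)$. Hence
\begin{equation}\label{eq:moments}
\EE f=0,\qquad \EE f_{xi}f_{x'j}=\frac\alpha N\delta_{xx'}\delta_{ij},\qquad \EE f_{xi}Z_{x'j}=\frac\beta N\delta_{xx'}\delta_{ij}
\end{equation}
for some numbers $\alpha,\beta$. The Gaussian Poincar\'e inequality gives $\alpha\le L^2$, and then $|\beta|\le L$.

In what follows, $G,G',G_1,\dots$ are independent normal $N\times r$ matrices. The Appendix shows that, for any fixed $N\times N$ matrix $Y$,
\begin{equation}\label{eq:dec-gram}
\|G_T^\top YG'_T\|\prec\|Y\|\sqrt{\tau r/N}.
\end{equation}
With Lemma~\ref{lem:decouple} and (\ref{eq:moments}), this gives
\begin{equation}\label{eq:gram}
\|f_T^\top f_T-\alpha\Id\|\prec L^2\eta .
\end{equation}
The normalized trace of $f_T^\top f_T$ is $\|f\|_2^2/r$. So, outside an event of probability $N^{-10}$,
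\begin{equation}\label{eq:upgrade}
\max\{\alpha,\|f_T\|^2\}\le\|f\|_2^2/r+\tO(L^2\eta).
\end{equation}
This turns Frobenius bounds into operator norm bounds.

For $f=Z$ we have $\alpha=1$. In particular $\|Z_T\|\prec1$. From now on we work on the event
\begin{equation}\label{eq:base}
Z_T^\top Z_T=\Id+\tO(\eta).
\end{equation}
There, $Z_T$ and $\Gamma_Z$ are within $\tO(\eta)$ of isometries.

\begin{lemma}\label{lem:sign}
On the event (\ref{eq:base}), $\|E-Z\|=\tO(\eta)$, and $E$ is an equivariant $O(1)$-Lipschitz function of $Z$.
\end{lemma}

\begin{IEEEproof}
The non-zero eigenvalues of $hM_A$ have modulus $1+\tO(\eta)$, and $hM_AZ=Z+\tO(\eta)$. This gives the first claim. Equivariance is immediate.

On such spectra, $\sign$ agrees with a $2$-Lipschitz function of a real variable, and such a function is also $2$-Lipschitz on symmetric matrices in Frobenius norm. For two points $Z,Z'$ of the event, the difference $\Sigma$ of the two sign matrices therefore obeys $\|\Sigma\|_2=O(\sqrt h)\|Z-Z'\|_2$. Since $\Sigma\in W_A$,
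\[
h\|\Sigma Z\|_2^2=\|\Sigma Z_H\|_2^2\le2\|\Sigma\|_2^2 ,
\]
which removes the factor $\sqrt h$. Finally, $\|E-E'\|_2\le\|\Sigma Z\|_2+\|Z-Z'\|_2$.
\end{IEEEproof}

\subsection{Golfing with a single batch}\label{sec:golf}

In each stage, the condition $\Pi YZ=E$ will take the form $\cL x=e$, where $\cL$ is positive semi-definite and both $\cL$ and $e$ depend on $Z$. We will find a starting point $x_0$ and an event $\cE_0$ on which
\begin{equation}\label{eq:golfhyp}
\operatorname{spec}\cL\subset\{0\}\cup[\gamma/2,3],\qquad e\perp\ker\cL,\qquad \|e-\cL x_0\|_2=\tO(\eta\sqrt r).
\end{equation}
Define
\[
x_{t+1}=x_t+\tfrac13(e-\cL x_t).
\]
Each step shrinks the residual by a factor of at least $1-\gamma/6$. The iterates thus converge to a solution $x_\infty$. With $t_*=60\ell/\gamma=O(\ell^2)$,
\begin{equation}\label{eq:golfsmall}
\|x_t-x_0\|_2=\tO(\eta\sqrt r)\quad\text{for all }t,\qquad \|x_\infty-x_{t_*}\|_2\le N^{-9}.
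\end{equation}
Since $\|\cR(X)\|_2\le N^2\|X\|_2$, the certificates built from $x_\infty$ and $x_{t_*}$ will differ by $O(N^{-7})$.

Let primes mark quantities evaluated at a second point $Z'\in\cE_0$. As $\|\Id-\cL/3\|\le1$,
\begin{equation}\label{eq:twopoint}
\|x_{t+1}-x'_{t+1}\|_2\le\|x_t-x'_t\|_2+\|e-e'\|_2+\|(\cL-\cL')x'_t\|_2 .
\end{equation}
The Lipschitz constant of $x_t$ therefore grows only additively, provided the last term has a bound that does not involve this constant. Proving such a bound is the main task of the next two sections.

\subsection{The certificate: first stage}\label{sec:first}

Here $x$ is an $N\times r$ matrix, and
\[
Y(x)=\cR(xZ^\top),\qquad \cL=J_Z^\top J_Z,\qquad e=E,\qquad x_0=Z/2 .
\]
Thus $\cL x=Y(x)Z$.

\begin{lemma}\label{lem:first}
Let $f$ be equivariant and $L$-Lipschitz, with $\alpha$ as in (\ref{eq:moments}). Then
\begin{align}
\|\cR(fZ^\top)-\cR_T(fZ^\top+Zf^\top)\|&\prec L\eta,\label{eq:first1}\\
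\|J_f^\top J_f-\alpha\Id-\Gamma_f\cF\Gamma_f^\top\|&\prec L^2\eta.\label{eq:first2}
\end{align}
\end{lemma}

\begin{IEEEproof}
The Appendix shows that
\begin{align}
\|\cR(GG'^\top)-\cR_T(GG'^\top+G'G^\top)\|&\prec\eta,\label{eq:dec1}\\
\big\|X\mapsto\cR(XG^\top)G'-\cR_T(GX^\top)G'\big\|&\prec\eta.\label{eq:dec2}
\end{align}
Also, $\Gamma_f\cF\Gamma_f^\top X=\cR_T(fX^\top)f$. Apply Lemma~\ref{lem:decouple}. The terms with $|I|=1$ vanish because $f$ and $Z$ are centered, so it remains to compute the means.

We have $\EE fZ^\top=(\beta r/N)\Id$. The mean of the matrix in (\ref{eq:first1}) therefore has norm at most
\[
\frac{Lr}N\Big(\frac{N^2}m+2\tau\Big)\le3L\eta^2 .
\]
Next, (\ref{eq:moments}) gives $\EE\,\cR(Xf^\top)f=\alpha X$ and $\EE\,\cR_T(fX^\top)f=\frac\alpha N\sum_{b\in T}\hat\mu(b)w_b^2X$. The latter operator has norm at most $L^2\eta^2$.
\end{IEEEproof}

Let $\cE_0$ be the event on which (\ref{eq:base}) holds, together with the bounds of Lemma~\ref{lem:first} for $f=Z$. By (\ref{eq:first2}), all but $\dim\mathfrak g$ eigenvalues of $\cL$ lie in $[\gamma/2,3]$. By (\ref{eq:gauge}), the kernel of $\cL$ contains $Z_T\mathfrak g$, and hence equals it. This proves the first condition of Lemma~\ref{lem:certificate}, and shows that $e\perp\ker\cL$. From (\ref{eq:first1}),
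\begin{equation}\label{eq:Y0}
Y(x_0)=Z_T(\hat\mu\otimes\Id)Z_T^\top+\tO(\eta).
\end{equation}
So $\|\cL x_0-Z\|=\tO(\eta)$, and Lemma~\ref{lem:sign} completes the proof of (\ref{eq:golfhyp}).

We now construct events $\cE_0\supset\cE_1\supset\cdots$ such that $x_t$ is $(1+C_1t)$-Lipschitz on $\cE_t$, for an absolute constant $C_1$. Suppose this has been done for some $t\le t_*$. Extend $x_t-x_0$ from $\cE_t$ to an equivariant function $f$ with $L=O(\ell^2)$. Let $\cE_{t+1}$ be the part of $\cE_t$ on which the bounds (\ref{eq:upgrade}), (\ref{eq:first1}) and (\ref{eq:first2}) hold for $f$.

On $\cE_{t+1}$, (\ref{eq:golfsmall}) and (\ref{eq:upgrade}) show that $\alpha$ and $\|f_T\|^2$ are $\tO(\eta)$. Since $\cR_T(fZ^\top)=f_T(\hat\mu\otimes\Id)Z_T^\top$ and $\|\Gamma_f\|=\|f_T\|$, it follows that
\begin{equation}\label{eq:smallcorr}
\|Y(x_t)-Y(x_0)\|+\|J_{x_t-x_0}\|=\tO(\sqrt\eta).
\end{equation}
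For small $\eta$, both $\|Y(x_t)\|$ and $\|J_{x_t}\|$ are then at most $2$. Now use the identity
\[
(\cL-\cL')x'_t=J_Z^\top J_{x'_t}(Z-Z')+\cR(x'_tZ'^\top)(Z-Z').
\]
For $Z,Z'\in\cE_{t+1}$, its right-hand side has Frobenius norm at most $6\|Z-Z'\|_2$. With (\ref{eq:twopoint}) and Lemma~\ref{lem:sign}, this closes the induction.

On $\cE_{t_*+1}$, take $Y=Y(x_\infty)$, so that $YZ=E$. By (\ref{eq:Y0}) and (\ref{eq:smallcorr}), $Y$ is within $\gamma/2$ of a matrix whose non-zero singular values are the $|\hat\mu(b)|$, $b\in T$, each repeated $r$ times. Only $hr$ of these exceed $1-\gamma$. Hence Lemma~\ref{lem:certificate} applies.

\subsection{The certificate: later stages}\label{sec:later}

Now there may be far fewer than $Nr$ useful coefficients, and $Y$ may have large norm. Only its compression to $\range Z_T$ will be bounded by $1$. The relevant scale is
\[
\kappa=\eta\sqrt{N/(\tau r)},\qquad\text{which satisfies}\qquad \kappa\ge1,\quad Nr/m\le\kappa^2 .
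\]
The unknown $x$ is an array of $r\times r$ blocks indexed by $T$. Set
\[
Y(x)=\cR(Z_TxZ^\top),\qquad \cK=J_Z\Gamma_Z,\qquad \cL=\cK^\top\cK,\qquad e=Z_T^\top E .
\]
Then $\cL x=Z_T^\top Y(x)Z$, so $\cL x=e$ is equivalent to $\Pi Y(x)Z=E$. The starting point $x_0$ has the block $\Id/2$ at $b=0$, and vanishes elsewhere.

\subsubsection{Three estimates}

For a real function $\nu$ with $|\nu|\le\mu$, let $\cB^\nu(G_1,\dots,G_4)$ be the matrix with rows $(b,i,j)$, columns $(b',i',j')$ and entries
\[
N\sum_a\nu(a)\,(G_1^\top w_aw_bG_2)_{ji}\,(G_3^\top w_aw_{b'}G_4)_{j'i'} .
\]
Put $\cL^\nu=\cB^\nu(Z,Z,Z,Z)$, so that $\cL^\mu=\cL$.

\begin{lemma}\label{lem:quartic}
We have $\|\cL^\nu-\EE\cL^\nu\|\prec\eta$, and $(\EE\cL^\nu\xi)_b=\hat\nu(0)\xi_b+\epsilon(b)\hat\nu(b)\xi_b^\top$.
\end{lemma}

\begin{IEEEproof}
Use Wick's formula. Pairing slot $1$ with $2$, or $3$ with $4$, gives $\tr(w_aw_b)=0$, because $\mu(T)=0$. The other two complete pairings give the stated mean.

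In Lemma~\ref{lem:decouple}, the terms with odd $|I|$ vanish. If slots $1$ and $3$ are averaged, each $a$ contributes $\nu(a)\,(G_2)_T^\top(G_4)_T\otimes\Id$. Since $w_aw_b$ is symmetric or antisymmetric, the other three cross pairings give contributions of the same form, up to signed permutations of rows and columns. All these terms are $\prec\eta$, by (\ref{eq:dec-gram}) and $\sum|\nu|\le1$. Finally, the Appendix shows that
\begin{equation}\label{eq:dec4}
\|\cB^\nu(G_1,G_2,G_3,G_4)\|\prec\eta .
\end{equation}
\end{IEEEproof}

Let $\Xi_\xi$ be the operator $X\mapsto X_T\xi$ on $\RR^{N\times r}$. Its Frobenius norm is $\sqrt N\|\xi\|_2$, so $\|\xi\|_2\le\sqrt r\,\|\Xi_\xi\|$. The point of the next lemma is that its bounds do not depend on $L$.

\begin{lemma}\label{lem:crude}
Let $\xi=\xi(Z)$ be equivariant and $\kappa L$-Lipschitz, with $L\eta\le1$. Suppose that $\|\xi\|_2\le\sqrt r$ with probability at least $1/2$. Then
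\[
\|\Xi_\xi\|\prec1,\qquad \|J_{Z_T\xi}\|\prec\kappa,\qquad \|Y(\xi)\|\prec\kappa,\qquad \|(Y(\xi)Z)_T\|\prec\kappa .
\]
\end{lemma}

\begin{IEEEproof}
For a normal array $\zeta$, both flattenings of $\Xi_\zeta$ have norm $\sqrt{\tau r/N}=\eta/\kappa$. Hence $\|\Xi_{\kappa L\zeta}\|\prec1$, and Lemma~\ref{lem:decouple} gives $\|\Xi_{\xi-\EE\xi}\|\prec1$. By equivariance, $\EE\xi=cx_0$ for a scalar $c$. The assumption on $\|\xi\|_2$ then gives $c=\tO(1)$. This proves the first bound.

We have $\EE J_G^\top J_G=\Id$ and $\EE J_GJ_G^\top=Nr\operatorname{diag}\mu$. Lemma~\ref{lem:nck} thus gives the first of the bounds
\begin{equation}\label{eq:dec3}
\|J_G\|\prec\kappa,\qquad \|\cR(GG'^\top)\|\prec\kappa,
\end{equation}
and the Appendix gives the second.

Apply Lemma~\ref{lem:decouple} to the three remaining matrices. They have one slot for $\xi$, and one, two and three slots for $Z$, respectively. Equivariance under $O=-\Id$ shows that $\xi$ is even. So only terms in which an even number of $Z$-slots are averaged can contribute.

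If no $Z$-slot is averaged, the $\xi$-slot holds $\bar\xi=\EE\xi$ or $\bar\xi=\kappa L\zeta$. Gaussian comparison allows us to replace $G_T\bar\xi$ by $\|\Xi_{\bar\xi}\|G$. It also shows that $\|(YG)_T\|\prec\|Y\|$ for fixed $Y$. So all these terms are $\prec\kappa$, by (\ref{eq:dec3}).

In the other terms, the $\xi$-slot holds $\tilde\xi=\xi(Z)$ or $\tilde\xi=\kappa L\zeta$. Suppose that both $Z$-slots of $Y$ are averaged. The matrix $\EE_ZZ_T\tilde\xi Z^\top$ is a multiple of $\Id$ in the first case, and a combination of the $w_b$, $b\in T$, in the second. Either way, $\cR$ annihilates it.

There remain the terms of $(Y(\xi)Z)_T$ in which the last $Z$ is averaged together with one of the other two. They have the form $(\Phi G)_T$, where $\Phi$ is the operator $\EE_Z[J_Z^\top Q]$ and $Q$ is either $J_{Z_T\tilde\xi}$ or $J_Z\Xi_{\tilde\xi}$. By Cauchy--Schwarz,
\[
\|\Phi\|\le\|\EE J_Z^\top J_Z\|^{1/2}\,(\EE_Z\|Q\|^2)^{1/2}\prec\kappa,
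\]
using the bounds already proved. One more Gaussian comparison finishes the proof.
\end{IEEEproof}

For a vector $y$ indexed by the support of $\mu$, put $Y[y]=\sum_a\sqrt{N\mu(a)}\,y_aw_a$. Then $Y(x)=Y[\cK x]$.

\begin{lemma}\label{lem:sharp}
Let $y=y(Z)$ be equivariant and $\kappa L$-Lipschitz. Then there is a deterministic function $\lambda$ on $T$ such that
\[
\|Z_T^\top Y[y]Z_T-\lambda\otimes\Id\|\prec L\eta .
\]
\end{lemma}

\begin{IEEEproof}
Under $Z\mapsto w_cZO$, the block $(b,b')$ of $Z_T^\top Y[y]Z_T$ is multiplied by $\chi(b+b',c)$ and conjugated by $O$. The mean of this matrix therefore has the form $\lambda\otimes\Id$.

Apply Lemma~\ref{lem:decouple}. The function $y$ is even, and $\EE y=0$ because $\mu(0)=0$. Moreover $\tr(w_b^\top w_aw_{b'})=0$ on the support of $\mu$, because $T$ is a group and $\mu(T)=0$. So the only surviving term is $\kappa L\,G_T^\top Y[g]G'_T$, with $g$ normal. Lemma~\ref{lem:nck} gives $\|Y[g]\|\prec1$. By (\ref{eq:dec-gram}), the term is $\prec\kappa L\sqrt{\tau r/N}=L\eta$.
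\end{IEEEproof}

\subsubsection{Construction}

Let $\cE_0$ be the event on which the following hold:
\begin{itemize}
\item the estimate (\ref{eq:base}), and $\|J_Z\|=\tO(\kappa)$;
\item the bound of Lemma~\ref{lem:quartic} for each $\nu=\mu\,\chi(\cdot,b)$, $b\in T$;
\item the bound $\|E_T\|\le2$, which follows from (\ref{eq:upgrade}) applied to an extension of $E$.
\end{itemize}
On $\cE_0$ we have $\cL=\Id+\cF+\tO(\eta)$. As before, (\ref{eq:gauge}) shows that $\ker\cL=\mathfrak g$. This is the first condition of Lemma~\ref{lem:certificate}, and it gives $e\perp\ker\cL$. Both $e$ and $\cL x_0$ lie within $\tO(\eta\sqrt r)$ of $2x_0$ in Frobenius norm, so (\ref{eq:golfhyp}) holds.

Write $\delta=Z-Z'$. For any $N\times r$ matrix $X$,
\begin{equation}\label{eq:swap}
\|\delta_T^\top X\|_2=\|\delta^\top X_T\|_2\le\|X_T\|\,\|\delta\|_2 .
\end{equation}
With Lemma~\ref{lem:sign}, this shows that $e$ is $O(1)$-Lipschitz on $\cE_0$.

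We construct events $\cE_0\supset\cE_1\supset\cdots$ such that $x_t$ is $t\ell^{C_2}\kappa$-Lipschitz on $\cE_t$, for an absolute constant $C_2$. Suppose this has been done for some $t\le t_*$. For small $\eta$, (\ref{eq:golfsmall}) shows that Lemma~\ref{lem:crude} applies to an equivariant extension of $x_t$. Let $\cE_{t+1}$ be the part of $\cE_t$ on which its four bounds hold.

For $Z,Z'\in\cE_{t+1}$, put $Y'=\cR(Z'_Tx'_tZ'^\top)$. Then
\begin{align*}
(\cK-\cK')x'_t&=J_Z\Xi_{x'_t}\delta+J_{Z'_Tx'_t}\delta,\\
(\cL-\cL')x'_t&=\cK^\top(\cK-\cK')x'_t+Z_T^\top Y'\delta+\delta_T^\top Y'Z' .
\end{align*}
By Lemma~\ref{lem:crude}, (\ref{eq:swap}) and $\|\cK\|\le\sqrt3$, both expressions have Frobenius norm $\tO(\kappa)\|\delta\|_2$. The implied exponent depends on neither $t$ nor $C_2$. So (\ref{eq:twopoint}) closes the induction, if we first choose $C_2$ large and then $\eta$ small.

The first identity also shows that $y=\cK x_{t_*}$ is $\tO(\kappa)$-Lipschitz on $\cE_{t_*+1}$. Extend it and apply Lemma~\ref{lem:sharp}. After one more exceptional event is removed,
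\begin{equation}\label{eq:diag}
Z_T^\top Y(x_{t_*})Z_T=\lambda\otimes\Id+\tO(\eta).
\end{equation}
We find $\lambda(b)$ by taking the trace of the block $(b,b)$. Put $y^0=\cK x_0=\frac12J_ZZ$. Then
\[
\frac1r\tr\big(Z^\top w_b^\top Y[y]w_bZ\big)=\frac2r\sum_a\chi(a,b)\,y_ay^0_a .
\]
We have $\|y^0\|_2\le\sqrt r$, and $\|y-y^0\|_2=\tO(\eta\sqrt r)$ by (\ref{eq:golfsmall}). Replacing $y$ by $y^0$ therefore changes the right-hand side by $\tO(\eta)$. With $\nu=\mu\,\chi(\cdot,b)$, Lemma~\ref{lem:quartic} now gives
\[
\lambda(b)=\frac2r\langle x_0,\cL^\nu x_0\rangle+\tO(\eta)=\hat\mu(b)+\tO(\eta).
\]

Take $Y=Y(x_\infty)$, so that $\Pi YZ=E$. By (\ref{eq:base}) and (\ref{eq:diag}), the compression of $Y$ to $\range Z_T$ is within $\gamma/2$ of a matrix orthogonally equivalent to $\hat\mu\otimes\Id$. By (\ref{eq:T}), at most $hr$ of its singular values reach $1$. Hence Lemma~\ref{lem:certificate} applies.

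Over all stages, we have discarded $O(\ell(N+\ell^2))$ events of probability at most $N^{-10}$ each. Their total probability is below $N^{-3}$, since the hypotheses force $N\ge R/2\ge\ell^C/2$ to be large. This proves Theorem~\ref{thm:real}, and with it Theorem~\ref{thm:main}.

\section{Converse and generalizations}

\subsection{A lower bound}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:converse}]
Let $R=R(\Omega)$, and choose $K$ and $A$ for which equality holds in (\ref{eq:R}). If $|K|r>n$, replace $K$ by a subgroup with $n/2<|K|r\le n$, and $A$ by the sector of the restricted character. This subgroup is non-trivial because $r\le n/2$. In either case,
\[
|K|r\le n,\qquad |\Omega\setminus A|\le2Rr|K| .
\]

Pass to the real form of Section~\ref{sec:ensemble}. There $h=2|K|$ and $hr\le N$. The span of $\{w_b\}_{b\in H}$ is an algebra closed under transposition, hence semisimple. Its representation on $\RR^N$ has the same character as $N/h$ copies of the regular representation, so the two are isomorphic. Thus $Z_H$ has full column rank for some $Z$, and therefore for almost every $Z$.

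Fix such a $Z$. Consider the directions
\[
\dot Z=\sum_{b\in H\setminus\{0,\iota\}}w_bZ\xi_b,\qquad \xi_b^\top=-\epsilon(b)\theta(b)\xi_b .
\]
They form a space of dimension at least
\[
(2|K|-2)\binom r2\ \ge\ \frac{|K|r(r-1)}2\ \ge\ |K|r(2R+1)\ >\ |\Omega\setminus A|+1 .
\]
By (\ref{eq:gauge}), the coefficients of $\Psi\Psi^\dagger$ in $A$ are stationary along all of them. By the dimension count, some non-zero $\dot Z$ also keeps the trace and the coefficients in $\Omega\setminus A$ stationary.

Some column of this $\dot Z$ lies outside the range of $[Z,w_\iota Z]$. In complex terms, $\range\dot\Psi\not\subset\range\Psi$, and hence $\dot\Psi\Psi^\dagger+\Psi\dot\Psi^\dagger\ne0$. So the differential of the measurement map on the manifold of rank-$r$ states has a kernel almost everywhere. The map is analytic, so its rank is constant on an open set of full measure. On that set, the constant rank theorem gives fibers of positive dimension.
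\end{IEEEproof}

\subsection{Marginals}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:marginals}]
Let $K$ consist of the conjugations by Pauli matrices supported in $B$, and let $A$ be the sector of the trivial character. Then $|K|=4^{|B|}$ and $|\Omega\setminus A|=m(B)$. Hence $R(\Omega)\le R_0$.

For the other inequality, let $K$ be non-trivial and let $A$ be any of its sectors. It suffices to find a non-empty $B$ with $|K|\le2\cdot4^{|B|}$ and $|\Omega\setminus A|\ge m(B)/3$. The conjugations in $K$ form a subgroup $K_0$ of index at most two.

If $K_0$ is non-trivial, let $B$ be the union of the supports of the corresponding Pauli matrices. Group the elements of $\Omega$ that touch $B$ into triples, by varying their first non-trivial factor in $B$ over $\sigma_1,\sigma_2,\sigma_3$. Some element of $K_0$ takes both signs on a given triple, so no triple lies in $A$.

If $K_0$ is trivial, then $K$ is generated by one map $X\mapsto P_bX^\top P_b$. Let $B$ consist of the first qubit. The set $\Omega$ contains $m(B)/3$ disjoint quadruples $\{\Id,\sigma_1,\sigma_2,\sigma_3\}\otimes P$. On each of them, the four signs assigned by the generator have product $-1$. So no quadruple lies in $A$.
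\end{IEEEproof}

\subsection{Non-Hermitian setting}

\begin{corollary}
Let $\Psi_1,\Psi_2$ be independent complex Gaussian $n\times r$ matrices, with $r\le R(\Omega)/\log_2^{C'}(2n)$ for a suitable absolute constant $C'$. With probability at least $1-n^{-3}$, the matrix $\Psi_1\Psi_2^\dagger$ is recovered from its Pauli coefficients in $\Omega$ by $O(\log n)$ trace-norm minimizations.
\end{corollary}

\begin{IEEEproof}
Stack $\Psi_1$ on $\Psi_2$ to form $\Psi$. The data are equivalent to the coefficients of $\Psi\Psi^\dagger$ on $\sigma_1\otimes P_a$ and $\sigma_2\otimes P_a$, $a\in\Omega$. Pass to the real form with $N=4n$. Let $A_*$ be the flat corresponding to the Pauli matrices that anticommute with $\sigma_3\otimes\Id$.

Let $A\subsetneq A_*$ be a flat, and put $R=R(\Omega)$. If one of its symmetries gives opposite signs to $\sigma_1\otimes\Id$ and $\sigma_2\otimes\Id$, then $A$ misses at least $|\Omega|\ge Rn$ observed labels. Otherwise $A$ corresponds to $\{\sigma_1,\sigma_2\}$ times a sector of a non-trivial subgroup of $\mathsf G$ of order $|H(A)|/4$. It then misses at least $2R\min\{R|H(A)|/4,n\}$ observed labels. So Theorem~\ref{thm:real} applies with $R/2$ in place of $R$, and $M_{A_*}$ determines $\Psi_1\Psi_2^\dagger$.
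\end{IEEEproof}

\section{Conclusion and outlook}

For typical matrices, the single number $R(\Omega)$ determines, up to a polylogarithmic factor, both the rank that a set of Pauli coefficients identifies and the rank that can be recovered from it efficiently. The following questions remain open.

\subsubsection{Other bases}

We expect an analogue of Corollary~\ref{cor:gap} for every operator basis, but we have not proved one. Our argument uses that an approximate symmetry of a Pauli set becomes exact once a few elements are dropped. This fails for general measurements.

\subsubsection{Noise and other spectra}

We have not analyzed noise or finite precision. Any error bound must depend on how few coefficients break each symmetry. The proof also uses the $O(r)$-invariance of the ensemble, so it does not cover an arbitrary prescribed spectrum.

\subsubsection{Logarithms}

The exponent $C$ has not been optimized. We do not know whether a constant factor would suffice in its place.

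\section{Appendix: the decoupled estimates}

We prove (\ref{eq:dec-gram}), (\ref{eq:dec1}), (\ref{eq:dec2}), (\ref{eq:dec4}) and the second bound in (\ref{eq:dec3}). In each case we bound the flattenings and apply Lemma~\ref{lem:nck}.

After the Gaussians are rescaled to unit variance, each coefficient tensor is the product of a \emph{spatial} tensor and some Kronecker deltas in indices ranging over $1,\dots,r$. A delta contributes a factor $\sqrt r$ to a flattening if its two indices are on the same side, and a factor $1$ otherwise. We also use that a $\tau\times\tau$ block matrix has norm at most $\tau$ times the largest norm of a block.

\emph{Proof of (\ref{eq:dec-gram}).} The spatial tensor is $N^{-1}(w_b^\top Yw_{b'})_{xx'}$. If the two Gaussians are on different sides, the flattening has norm at most $r\tau\|Y\|/N$. If both are on the row side, the deltas contribute $\sqrt r$, and the spatial part is the map
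\[
c\mapsto\frac1N\Big(w_b^\top Y\sum_{b'}c_{b'}w_{b'}\Big)_{b\in T}.
\]
This has norm at most $\|Y\|\sqrt{\tau/N}$. The column side is symmetric.

\emph{The tensor of the sampling operator.} For a function $\phi$ on $V$, let
\[
\Theta[\phi]_{uvxx'}=\frac1N\sum_b\phi(b)(w_b)_{ux}(w_b)_{vx'} .
\]
By orthogonality of the $w_b$, the flattening $(ux|vx')$ has norm $\max|\phi|$, and any flattening of one index against three has norm $(\sum\phi^2/N)^{1/2}$. By the triangle inequality, $(ux'|vx)$ and $(uv|xx')$ have norm at most $\sum|\phi|/N$.

Put $\Theta=\Theta[\hat\mu]$. By (\ref{eq:sampling}),
\[
\cR(X)_{uv}=N\sum_{x,x'}\Theta_{uvxx'}X_{xx'},\qquad \Theta_{uvxx'}=\sum_a\mu(a)(w_a)_{uv}(w_a)_{xx'} .
\]
So $\Theta$ is symmetric in $x,x'$. Its flattenings $(ux|vx')$ and $(ux'|vx)$ have norm $1$. The flattening $(uv|xx')$ has norm $N/m$, and those of one index against three have norm at most $\sqrt{N/m}$.

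\emph{Proof of (\ref{eq:dec3}).} The flattenings of $\cR(GG'^\top)$ are those of $\Theta$ that separate $u$ from $v$. They carry a factor $\sqrt r$ if $x$ and $x'$ are on the same side. All have norm at most $\max\{1,\sqrt{Nr/m}\}\le\kappa$.

\emph{Proof of (\ref{eq:dec1}).} Let $\Theta_T=\Theta[\hat\mu1_T]$, and let $\Theta'_T$ be the same tensor with $x,x'$ exchanged. The spatial tensor is $\Theta-\Theta_T-\Theta'_T$, which is symmetric in $x,x'$. In the flattening $(ux|vx')$, the part $\Theta-\Theta_T$ has norm at most $\eta$, by the definition of $T$. The part $\Theta'_T$ has norm at most $\tau/N\le\eta^2$. The flattenings of one index against three contribute at most $3\sqrt{Nr/m}\le3\eta^2$.

\emph{Proof of (\ref{eq:dec2}).} The spatial tensor is $\Theta-\Theta'_T$. The row index is $u$, the column index is $x$, and $G,G'$ carry $x',v$. The flattening $(uv|xx')$ comes with a factor $r$, and contributes at most $r(N/m+\tau/N)\le2\eta^2$. The flattening $(ux'|vx)$ comes with no factor, and has norm at most $\eta$. The other two contribute at most $2\sqrt{Nr/m}\le2\eta^2$.

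\emph{Proof of (\ref{eq:dec4}).} The spatial tensor is
\[
\frac1N\sum_a\nu(a)(w_aw_b)_{x_1x_2}(w_aw_{b'})_{x_3x_4},
\]
with $\sum|\nu|\le1$, $\max|\nu|\le1/m$ and $\sum\nu^2\le1/m$. Call each of the pairs $(x_1,x_2)$ and $(x_3,x_4)$ \emph{split} if its indices lie on different sides. A split pair contributes an orthogonal matrix and a factor $\sqrt r$. An unsplit pair contributes a factor at most $r$ and a vector of length $\sqrt N$, and these vectors are orthogonal for different $a$.
\begin{itemize}
\item If both pairs are split, each block $(b,b')$ has norm at most $1/N$. The flattening has norm at most $\tau r/N\le\eta^2$.
\item If exactly one pair is split, each block has norm at most $(Nm)^{-1/2}$. This gives $\tau r^{3/2}(Nm)^{-1/2}\le\eta^2$.
\item If the pairs are unsplit and on different sides, each block has norm at most $1/m$. This gives $\tau r^2/m\le\eta^2$.
\item If all four indices are on the row side, the deltas contribute $r$. The spatial columns for different $b'$ are orthogonal, with squared length at most $\tau/m$. This gives $r\sqrt{\tau/m}\le\eta$. The column side is symmetric.
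\end{itemize}

\end{document}
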